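\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\price}{\mathsf{price}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\hl}{\widehat{\ell}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Simple Approximation Scheme for Facility Location\\ on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Facility Location} one opens a set of facilities, each at its own
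price, so as to minimize the total price plus the total distance from the
clients to their nearest open facilities. Cohen-Addad, Pilipczuk, and Pilipczuk
proved that on edge-weighted planar graphs a $(1+\eps)$-approximate solution can
be found in time $n^{2^{\Oh(\eps^{-2}\log(1/\eps))}}$.

We give a short proof of their theorem, in which the only external tool is the
classical separator lemma of Lipton and Tarjan. The algorithm is deterministic,
and its running time improves to $n^{\Oh(\eps^{-2}\log(1/\eps))}$.
\end{abstract}

\section{Introduction}

This paper concerns uncapacitated \textsc{Facility Location} with arbitrary
opening costs. An instance consists of an $n$-vertex graph $G$ with nonnegative
edge lengths, \emph{clients} $C\subseteq V(G)$, \emph{facilities}
$F\subseteq V(G)$, and \emph{opening costs} $\open\colon F\to\R_{\geq 0}$. The
task is to choose $D\subseteq F$ minimizing
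\[
\cost(D)=\open(D)+\sum_{c\in C}\dist(c,D),
\qquad\text{where }\ \open(D)=\sum_{f\in D}\open(f).
\]

On general graphs the problem has constant-factor approximations, such as that of
Li~\cite{Li}, but it has no polynomial-time approximation scheme (PTAS) unless
$\mathsf{P}=\mathsf{NP}$~\cite{GK}. On planar graphs with equal opening costs,
local search is a PTAS~\cite{CKM}. Arbitrary opening costs were first handled by
Cohen-Addad, Pilipczuk, and Pilipczuk~\cite{CPP}, in time
$n^{2^{\Oh(\eps^{-2}\log(1/\eps))}}$. Their algorithm computes an approximate
solution, relocates the outlying clients of its clusters, and splits the instance
twice: by the average cost of a cluster, and then by the distance from a root.
Each piece is solved by a dynamic program whose rounding errors must be tracked
through $\log n$ levels.

A later line of work embeds planar metrics into graphs of small treewidth, with
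expected distortion $1+\eps$. Polylogarithmic treewidth~\cite{CLPP,CCCLPP} gives
quasi-polynomial schemes for our problem. Le~\cite{Le} recently reached treewidth
$\Oh(\eps^{-1}\log n)$, and derived randomized PTASes for connectivity problems
that are solvable in time $2^{\Oh(t)}n^{\Oh(1)}$ on graphs of treewidth $t$. This
does not directly recover the result of~\cite{CPP}, because the standard dynamic
program for \textsc{Facility Location} stores a distance for each vertex of a bag
and takes time $n^{\Oh(t)}$.

\medskip

We give an elementary proof of the theorem of~\cite{CPP}, which also removes one
exponential from the running time.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes an instance of
\textsc{Facility Location} on a planar graph and a number $0<\eps\leq 1/2$, runs
in time $n^{\Oh(\eps^{-2}\log(1/\eps))}$, and returns a solution whose cost is
within a factor $1+\eps$ of the optimum.
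\end{theorem}

The difficulty in the problem is that different clients travel distances of very
different magnitudes. We record these magnitudes in a single $1$-Lipschitz
function $p$ on the vertices, given by an explicit formula, and the proof has two
parts. In Section~\ref{sec:penalties} we show that $\sum_{c\in C}p(c)$ is at most
three times the optimum, and that we may let each client $c$ pay the
\emph{penalty} $p(c)$ instead of connecting. This reduction loses nothing and
holds in every graph. In Section~\ref{sec:dp} we solve the problem with
penalties, with additive error $\Oh(\eps)\sum_{c\in C}p(c)$. The main idea there
is to \emph{divide the length of every edge by the local value of $p$}. After
this change, one layering step handles all magnitudes at once. The instance is
never split, each client makes at most one detour, and the dynamic program is an
exact shortest-path computation.

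Most of the ingredients are known. The function $p$ is built from the radii of
Mettu and Plaxton~\cite{MP}. Sums of such radii were used to estimate the optimum
by B\u{a}doiu et al.~\cite{BCIS} and, for non-uniform costs and with essentially
our formula, by Berns et al.~\cite{BHP}. The exchange argument in
Lemma~\ref{lem:remove} is a variant of the one in~\cite[Lemma~4]{CPP}. The
layering is Baker's technique~\cite{Baker}. Its combination with shortest-path
separators and portals appears in the work of Eisenstat et al.~\cite{EKM} and
in~\cite{CPP}, and rerouting a path only at the first separator it meets is
familiar from Thorup's distance oracles~\cite{Thorup}. Dividing lengths by a
Lipschitz function imitates the quasihyperbolic metric~\cite{GP}; a different
normalization of distances by a local scale occurs in~\cite{Le}. Our contribution
is the reduction to Lipschitz penalties, together with the use of these penalties
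to rescale the graph.

\section{Reducing to Lipschitz penalties}\label{sec:penalties}

\paragraph*{Setup.}
We write $\ell(e)$ for the length of an edge $e$ and $\OPT$ for the optimum cost,
which we assume to be finite. We put $\dist(v,\emptyset)=+\infty$. Logarithms are
binary. Running times count arithmetic operations; for rational input, all
numbers that arise have polynomial bit length.

We discard every client that is at distance $0$ from a facility of opening
cost~$0$. This does not increase $\OPT$, and opening all such facilities at the
end serves these clients for free. Treating the components separately and
skipping trivial ones, we may then assume that $G$ is connected, $n\geq2$, and
$C,F\neq\emptyset$.

A function $p\colon V(G)\to\R$ is \emph{Lipschitz} if
$|p(u)-p(v)|\leq\dist(u,v)$ for all vertices $u,v$. A minimum of Lipschitz
functions is Lipschitz. For a Lipschitz function $p$ and a possibly empty set
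$D\subseteq F$, define
\[
\conn_p(v,D)=\min\bigl(p(v),\dist(v,D)\bigr)
\qquad\text{and}\qquad
\cost_p(D)=\open(D)+\sum_{c\in C}\conn_p(c,D).
\]
Then $\conn_p(\cdot,D)$ is Lipschitz, and $\cost_p(D)\leq\cost(D)$.

\paragraph*{Choosing the penalties.}
For $f\in F$ and $v\in V(G)$, let
\begin{equation}\label{eq:p}
r(f)=\min_{\emptyset\neq K\subseteq C}
\frac{\open(f)+\sum_{c\in K}\dist(c,f)}{|K|}
\qquad\text{and}\qquad
p(v)=\min_{f\in F}\bigl(\dist(v,f)+2r(f)\bigr).
\end{equation}
Among sets $K$ of a given size, the clients nearest to $f$ are the best choice,
so $r$ and $p$ are computable in polynomial time. The function $p$ is Lipschitz.
It is also positive, because our preprocessing ensures that $r(f)>0$ for all $f$.

We first check that the penalties are small in total.

\begin{lemma}\label{lem:sum}
The function $p$ defined in~\eqref{eq:p} satisfies
$\sum_{c\in C}p(c)\leq 3\cdot\OPT$.
\end{lemma}
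\begin{proof}
Assign every client to one nearest facility of an optimum solution. If
$K\neq\emptyset$ is the set of clients assigned to $f$, then
\[
\sum_{c\in K}p(c)\leq\sum_{c\in K}\dist(c,f)+2|K|\,r(f)
\leq 3\sum_{c\in K}\dist(c,f)+2\,\open(f).
\]
Summing over these facilities $f$ proves the lemma.
\end{proof}

Next, they are large enough that paying them never brings an advantage.

\begin{lemma}\label{lem:remove}
Let $p$ be as in~\eqref{eq:p}. Given $D\subseteq F$, one can compute in
polynomial time a set $D'\subseteq F$ with $\cost(D')\leq\cost_p(D)$.
\end{lemma}
\begin{proof}
If $\dist(c,D)\leq p(c)$ for every client $c$, then $\cost(D)=\cost_p(D)$ and we
return $D$. Otherwise, there are a client $c_0$ and a facility $f$ with
\[
\dist(c_0,D)>p(c_0)=\dist(c_0,f)+2r(f).
\]
In particular $f\notin D$. Since $\conn_p(\cdot,D)$ is Lipschitz and equals
$p(c_0)$ at $c_0$, we have $\conn_p(f,D)\geq 2r(f)$, and hence
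$\conn_p(c,D)\geq 2r(f)-\dist(c,f)$ for every client $c$.

Now open $f$. No client pays more than before, and each client $c$ pays at most
$\dist(c,f)$. If $K$ attains the minimum defining $r(f)$, then the clients of $K$
together save at least
\[
\sum_{c\in K}\bigl(2r(f)-2\,\dist(c,f)\bigr)=2\,\open(f)\geq\open(f).
\]
Thus $\cost_p(D\cup\{f\})\leq\cost_p(D)$. We replace $D$ by $D\cup\{f\}$ and
repeat. This happens at most $|F|$ times.
\end{proof}

\paragraph*{Deriving the theorem.}
Planarity is needed only for the following lemma, which is proved in the next
section.

\begin{lemma}\label{lem:additive}
Suppose we are given an instance $(G,C,F,\open)$ with $G$ connected and planar, a
Lipschitz function $p\colon V(G)\to\R_{>0}$, and an integer $k\geq 2$. Let
$M=\sum_{c\in C}p(c)$. Then in time $n^{\Oh(k^2\log k)}$ one can compute a set
$D\subseteq F$ with
\[
\cost_p(D)\leq\min_{X\subseteq F}\cost_p(X)+\frac{13M}{k}.
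\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:additive} with $p$ from~\eqref{eq:p} and
$k=\lceil 39/\eps\rceil$, and pass the resulting set $D$ to
Lemma~\ref{lem:remove}. We have $\min_X\cost_p(X)\leq\OPT$, and
$M\leq 3\cdot\OPT$ by Lemma~\ref{lem:sum}. So the output $D'$ satisfies
\[
\cost(D')\leq\cost_p(D)\leq\OPT+\frac{39}{k}\cdot\OPT\leq(1+\eps)\cdot\OPT.
\qedhere
\]
\end{proof}

\section{Dynamic programming with penalties}\label{sec:dp}

\subsection{Overview}

We can afford an error of order $p(c)/k$ for each client $c$, so it is natural to
measure lengths in units of $p$. We take a shortest-path tree for the rescaled
lengths and divide the graph into rings of width $k$ around its root. A client
whose optimal route leaves its ring simply pays the penalty. For a suitable
offset of the rings, this costs at most $M/k$ extra.

We then halve each ring recursively using paths of the tree, and place portals on
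these paths at rescaled spacing $1/k$. Every vertex has to know about only
$\Oh(k^2\log n)$ portals. At a portal $\pi$, the distance to the solution matters
only up to precision $p(\pi)/k$, and only when it is below $p(\pi)$, since
otherwise paying the penalty is no worse than travelling through $\pi$. This
leaves $k+1$ values per portal, and therefore
$(k+1)^{\Oh(k^2\log n)}=n^{\Oh(k^2\log k)}$ states.

\subsection{Proof of Lemma~\ref{lem:additive}}

For the analysis, fix a set $D^*\subseteq F$ minimizing $\cost_p$. Call a client
$c$ \emph{served} if $\dist(c,D^*)<p(c)$. For each served client, fix a nearest
facility $f_c\in D^*$ and a shortest path $P_c$ from $c$ to $f_c$, and define the
\emph{gain} $g_c=p(c)-\ell(P_c)>0$. Since $p$ is Lipschitz, its values on $P_c$
differ from $p(c)$ by at most $\ell(P_c)$, so
\begin{equation}\label{eq:on-path}
g_c\leq p(v)\leq 2p(c)\qquad\text{for every vertex $v$ of $P_c$.}
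\end{equation}

\paragraph*{Rescaling and layering.}
Give each edge $uv$ the \emph{rescaled length}
$\hl(uv)=\ell(uv)/\min(p(u),p(v))$. Every path $Q$ then satisfies
\begin{equation}\label{eq:rescale}
\hl(Q)\cdot\min_{v\in V(Q)}p(v)\ \leq\ \ell(Q)\ \leq\
\hl(Q)\cdot\max_{v\in V(Q)}p(v).
\end{equation}
The notation $\dist$ will always refer to the original lengths.

Let $T$ be a shortest-path tree of $G$ with respect to $\hl$, rooted at an
arbitrary vertex. The \emph{height} $h(v)$ is the rescaled distance from the root
to $v$, and a \emph{root path} is a path in $T$ that starts at the root. For an
\emph{offset} $a\in\{0,\ldots,k-1\}$, the \emph{rings} are the nonempty sets of
the form
\[
\{v\in V(G)\colon a+jk\leq h(v)<a+(j+1)k\},\qquad j\in\Z.
\]
They partition $V(G)$. A served client $c$ is \emph{cut} if $P_c$ meets more than
one ring.

\begin{lemma}\label{lem:offset}
For some offset, the total gain of the cut clients is at most $M/k$.
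\end{lemma}
\begin{proof}
Let $c$ be a served client. By~\eqref{eq:on-path} and~\eqref{eq:rescale}, the
heights of the vertices of $P_c$ span an interval of length at most
\[
\hl(P_c)\leq\frac{\ell(P_c)}{g_c}=\frac{p(c)}{g_c}-1.
\]
This interval contains at most $p(c)/g_c$ integers. If $c$ is cut for the offset
$a$, then one of them is congruent to $a$ modulo $k$. So $c$ is cut for at most
$p(c)/g_c$ offsets. The total gain of the cut clients, summed over all $k$
offsets, is therefore at most $\sum_{c\in C}p(c)=M$.
\end{proof}

The algorithm will try every offset. In the constructions below, the offset is
fixed but arbitrary.

\paragraph*{Building regions and portals.}
We use the separator lemma of Lipton and Tarjan in the form given by Thorup.

\begin{lemma}[\cite{LT,Thorup}]\label{lem:separator}
Given a planar graph $G$, a rooted spanning tree $T$ of $G$, and a set
$U\subseteq V(G)$, one can find in polynomial time three root paths of $T$ such
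that, after their vertices are deleted from $G$, every connected component
contains at most $|U|/2$ vertices of $U$.
\end{lemma}

We define \emph{regions} recursively. Every ring is a region. For a region $U$,
apply Lemma~\ref{lem:separator} to $G$, $T$ and $U$, and let $S_U$ be the set of
vertices on the three paths. The nonempty intersections of $U$ with the
components of $G-S_U$ are again regions, called the \emph{children} of $U$. Note
that the lemma is always applied to the whole graph and to the same tree.

The children of $U$ are disjoint and have size at most $|U|/2$, so every vertex
lies in at most $1+\log n$ regions. Number the vertices $v_1,\ldots,v_n$ so that
\emph{every region is an interval}. To do this, list the rings one after another,
where a region is listed by recursively listing its children and then appending
its remaining vertices.

Consider a region $U$ and one of its three paths $Q$. Group the vertices
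$v\in U\cap V(Q)$ by the value $\lfloor k\,h(v)\rfloor$. There are at most $k^2$
groups, since $U$ lies in one ring. Choose one vertex from each group and declare
it a \emph{portal} of $U$. Portals of different regions are regarded as distinct,
even if they are at the same vertex. We write $U_\pi$ for the region of a portal
$\pi$, and $\Pi(v)$ for the set of portals $\pi$ with $v\in U_\pi$. All of this
is computable in polynomial time, and
\begin{equation}\label{eq:few}
|\Pi(v)|\leq 3k^2(1+\log n)\qquad\text{for every vertex }v.
\end{equation}

\begin{lemma}\label{lem:portal}
If a path $P$ lies within one ring, then there are a vertex $v$ of $P$ and a
portal $\pi$ such that $V(P)\subseteq U_\pi$ and $\dist(v,\pi)\leq 2p(v)/k$.
\end{lemma}
\begin{proof}
Let $U$ be the smallest region containing $V(P)$. Some vertex $v$ of $P$ belongs
to $S_U$, for otherwise $P$ would lie in a child of $U$. Let $\pi$ be the portal
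of $U$ chosen from a group containing $v$, and let $Q$ be the path in $T$ between
$v$ and $\pi$. These two vertices lie on a common root path, so
$\hl(Q)=|h(v)-h(\pi)|<1/k$. As $p$ is at most $p(v)+\ell(Q)$ on $Q$,
inequality~\eqref{eq:rescale} gives $\ell(Q)\leq(p(v)+\ell(Q))/k$. Hence
$\dist(v,\pi)\leq\ell(Q)\leq p(v)/(k-1)\leq 2p(v)/k$.
\end{proof}

\paragraph*{Rounding the objective.}
For a portal $\pi$ and a set $X\subseteq F$, let $\rho_\pi(X)$ be the number
$\conn_p(\pi,X\cap U_\pi)$ rounded up to an integer multiple of $p(\pi)/k$. It
belongs to the set $A_\pi=\{j\cdot p(\pi)/k\colon j=0,\ldots,k\}$, and we have
\begin{equation}\label{eq:union}
\rho_\pi(X\cup Y)=\min\bigl(\rho_\pi(X),\rho_\pi(Y)\bigr),
\qquad
\rho_\pi(X)=p(\pi)\ \text{ if }X\cap U_\pi=\emptyset.
\end{equation}
In the rounded objective $\Phi$, a client either pays its penalty or connects
through a single portal:
\begin{align}
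\price(c,D)&=\min\Bigl(p(c),\ \min_{\pi\in\Pi(c)}
\bigl(\dist(c,\pi)+\rho_\pi(D)\bigr)\Bigr),\label{eq:price}\\
\Phi(D)&=\open(D)+\sum_{c\in C}\price(c,D).\nonumber
\end{align}

\begin{lemma}\label{lem:error}
For every offset and every $D\subseteq F$ we have $\cost_p(D)\leq\Phi(D)$. For
the offset given by Lemma~\ref{lem:offset} we have
$\Phi(D^*)\leq\cost_p(D^*)+13M/k$.
\end{lemma}
\begin{proof}
Since $\conn_p(\cdot,D)$ is Lipschitz, every client $c$ and portal $\pi$ satisfy
\[
\conn_p(c,D)\leq\dist(c,\pi)+\conn_p(\pi,D)\leq\dist(c,\pi)+\rho_\pi(D).
\]
Together with $\conn_p(c,D)\leq p(c)$, this proves the first assertion.

For the second, we bound the excess $\price(c,D^*)-\conn_p(c,D^*)$ of each client
$c$. As $\price(c,D^*)\leq p(c)$, the excess is at most $0$ if $c$ is not served,
and at most $g_c$ if $c$ is cut. These clients contribute at most $M/k$ in total.

Suppose that $c$ is served and not cut. Apply Lemma~\ref{lem:portal} to $P_c$ to
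obtain $v$ and $\pi$. By~\eqref{eq:on-path} and $k\geq2$,
\[
\dist(v,\pi)\leq 4p(c)/k
\qquad\text{and}\qquad
p(\pi)\leq p(v)+\dist(v,\pi)\leq 4p(c).
\]
Both $c$ and $f_c$ lie in $U_\pi$, and $v$ lies on a shortest path between them.
Therefore
\begin{align*}
\price(c,D^*)&\leq\dist(c,\pi)+\dist(\pi,f_c)+p(\pi)/k\\
&\leq\dist(c,f_c)+2\,\dist(v,\pi)+p(\pi)/k
\ \leq\ \conn_p(c,D^*)+12p(c)/k.
\end{align*}
These clients contribute at most $12M/k$ in total.
\end{proof}

\paragraph*{Sweeping the vertices.}
We minimize $\Phi$ exactly by scanning $v_1,\ldots,v_n$. For each relevant portal
we store two rounded distances: one to the open facilities on the left, and one
to those on the right.

\begin{lemma}\label{lem:dp}
A set $D\subseteq F$ minimizing $\Phi$ can be computed in time
$n^{\Oh(k^2\log k)}$.
\end{lemma}
\begin{proof}
A \emph{state} at position $i\in\{1,\ldots,n\}$ consists of a set
$X_i\subseteq\{v_i\}\cap F$ and, for each $\pi\in\Pi(v_i)$, two numbers
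$L_i(\pi),R_i(\pi)\in A_\pi$. A sequence of states, one for each position, is
\emph{consistent} if for all $i$ and all $\pi\in\Pi(v_i)$,
\begin{equation}\label{eq:consistent}
L_i(\pi)=\min\bigl(L_{i-1}(\pi),\rho_\pi(X_i)\bigr)
\qquad\text{and}\qquad
R_i(\pi)=\min\bigl(R_{i+1}(\pi),\rho_\pi(X_i)\bigr).
\end{equation}
Here $L_{i-1}(\pi)$ stands for $p(\pi)$ if $v_i$ is the first vertex of the
interval $U_\pi$, and $R_{i+1}(\pi)$ stands for $p(\pi)$ if $v_i$ is the last.

Choosing $X_1,\ldots,X_n$ is the same as choosing their union $D\subseteq F$.
By~\eqref{eq:union} and induction along $U_\pi$, for each such choice the
equations~\eqref{eq:consistent} have exactly one solution, namely
\[
L_i(\pi)=\rho_\pi(X_1\cup\cdots\cup X_i)
\qquad\text{and}\qquad
R_i(\pi)=\rho_\pi(X_i\cup\cdots\cup X_n).
\]
So consistent sequences correspond bijectively to sets $D\subseteq F$, and they
satisfy $\rho_\pi(D)=\min(L_i(\pi),R_i(\pi))$ whenever $\pi\in\Pi(v_i)$.

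Give a state at position $i$ the weight $\open(X_i)$. If $v_i$ is a client, add
to this weight the right-hand side of~\eqref{eq:price} for $c=v_i$, with
$\min(L_i(\pi),R_i(\pi))$ in place of $\rho_\pi(D)$. The consistent sequence
corresponding to $D$ then has total weight $\Phi(D)$.

Add a dummy state of weight $0$ at each of the positions $0$ and $n+1$. Each
equation in~\eqref{eq:consistent} concerns one pair of consecutive positions.
Draw an arc from a state at position $i$ to a state at position $i+1$ if they
satisfy all equations concerning this pair. The consistent sequences are exactly
the paths between the two dummy states, so it suffices to find such a path of
minimum weight. By~\eqref{eq:few}, this acyclic digraph has at most
\[
2+2n\,(k+1)^{6k^2(1+\log n)}=n^{\Oh(k^2\log k)}
\]
nodes, which gives the claimed running time.
\end{proof}

\paragraph*{The algorithm.}
For each of the $k$ offsets, construct the regions and portals, and compute a
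minimizer of $\Phi$ by Lemma~\ref{lem:dp}. Among these $k$ sets, return one with
the smallest value of $\cost_p$. This takes time $n^{\Oh(k^2\log k)}$. If $D$ is
the set computed for the offset of Lemma~\ref{lem:offset}, then
Lemma~\ref{lem:error} yields
\[
\cost_p(D)\leq\Phi(D)\leq\Phi(D^*)\leq\cost_p(D^*)+\frac{13M}{k},
\]
and the returned set is no worse. This proves Lemma~\ref{lem:additive}, and with
it Theorem~\ref{thm:main}.\qed

\end{document}
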